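\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ol}{\overline}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[Non-convexity of level sets for all $k<n$]
{Non-convexity of level sets for $k$-Hessian equations in convex rings: the full range $k<n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the solution of $\s_k(D^2u)=1$ in a convex ring with constant boundary values can have non-convex sublevel sets for every $k<n$, every admissible outer boundary, and every positive difference of the boundary values. This settles the case $2k>n$ left open by Wang and Xiao. For $2\le k\le n-1$, non-convexity occurs for an open and dense set of inner boundaries.
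\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega_1,\Omega_2\subset\R^n$, $n\ge2$, be smooth bounded convex domains with $\ol\Omega_2\subset\Omega_1$. On the \emph{convex ring} $\Omega=\Omega_1\setminus\ol\Omega_2$ we study the problem
\begin{equation}\label{P}
\left\{
\begin{aligned}
\s_k(D^2u)&=1 &&\text{in }\Omega,\\
u&=0 &&\text{on }\partial\Omega_1,\\
u&=-M &&\text{on }\partial\Omega_2.
\end{aligned}
\right.
\end{equation}
Here $M>0$, and $\s_k(D^2u)$ is the $k$-th elementary symmetric function of the eigenvalues of $D^2u$. For $k=n$ the sublevel sets of the solution are convex. For smaller $k$ one is led to the following question.

\begin{question}\label{Q}
Given $\Omega_1$, for which $k$ and $M$ is there an $\Omega_2$ such that the solution of \eqref{P} has a non-convex sublevel set?
\end{question}

Convexity of level sets in convex rings goes back to Gabriel \cite{Gab} for harmonic functions, Lewis \cite{Lew} for $p$-harmonic functions, and Caffarelli--Spruck \cite{CS} for semilinear equations. Structure conditions for fully nonlinear equations are given in \cite{BLS,BGMX}. For the homogeneous equation $\s_k(D^2u)=0$ with $k<n$, Zhang--Zhou \cite{ZZ} recently proved that the level sets in a smooth uniformly convex ring are strictly convex. They report that this was also obtained by Zhang, Zhang and Zhu.

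Counterexamples for semilinear equations are due to Monneau--Shahgholian \cite{MS} and Hamel--Nadirashvili--Sire \cite{HNS}. The work closest to ours is that of Wang--Xiao \cite{WX}. They found counterexamples for \eqref{P} when $2k\le n$ and $M>M_1(\Omega_1)$, and asked whether the same is true when $2k>n$. Wang--Wang--Wang \cite{WWW} carried their construction over to exterior domains, again for $2k\le n$. For a counterexample in a convex domain without a hole, see \cite{LMQS}.

We use the following terminology.

\begin{defin}
Let $\Gamma_k$ be the cone of symmetric matrices, or of vectors, on which $\s_1,\dots,\s_k$ are positive. A \emph{solution} of \eqref{P} is a function $u\in C^\infty(\ol\Omega)$ that satisfies \eqref{P} and $D^2u\in\Gamma_k$. It is \emph{quasiconvex} if its extension $\tilde u$ by $-M$ to $\Omega_2$ has convex sublevel sets. We call $K=\ol\Omega_2$ a \emph{hole}. A hole is \emph{solvable} if \eqref{P} has a solution, and \emph{uniformly convex} if all principal curvatures of $\partial K$ are positive.
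\end{defin}

Solutions are unique by the comparison principle. A solution can exist only if the principal curvatures $\kappa$ of the outer boundary satisfy
\begin{equation}\label{H}
\s_{k-1}(\kappa)>0\quad\text{on }\partial\Omega_1;
\end{equation}
see Lemma \ref{pos}. This condition is empty for $k=1$, and it is implicit in \cite{WX}. Our main theorem answers Question \ref{Q} completely.

\begin{theorem}\label{thm1}
Let $1\le k\le n-1$, and let $\Omega_1$ be a smooth bounded convex domain satisfying \eqref{H}. For every $M>0$ there is a uniformly convex hole for which \eqref{P} has a unique solution, and this solution is not quasiconvex.

If $k\ge2$, one can also arrange that $\Omega$ lies in a given neighborhood of $\partial\Omega_1$ and that $(x-x_0)\cdot Du>0$ in $\ol\Omega$, where $x_0\in\Omega_1$ is a given point.
\end{theorem}

So for $k\ge2$ convexity fails even in thin rings, for solutions with $-M<u<0$ that have no critical points. In fact it fails generically.

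\begin{theorem}\label{thm2}
Let $2\le k\le n-1$, and fix $\Omega_1$ and $M>0$.
\begin{enumerate}
\item[(i)] Let $K$ be a uniformly convex solvable hole, $p\in\partial K$ and $\e>0$. There is a uniformly convex solvable hole $K'$ with $K\setminus B_\e(p)\subset K'\subset K$ whose solution is not quasiconvex.
\item[(ii)] In the set of all solvable holes, with the Hausdorff distance, the holes whose solution is not quasiconvex form an open and dense subset.
\end{enumerate}
\end{theorem}

Under \eqref{H}, every uniformly convex hole is solvable for large $M$ (Lemma \ref{exist}). Thus even a concentric annulus becomes a counterexample after an arbitrarily small change near one point.

At a regular point of a solution, the curvatures of the level set always lie in $\Gamma_{k-1}$. The next condition in this scale can already fail.

\begin{theorem}\label{thm3}
Let $2\le k\le n-1$ and $M>0$. There are an ellipsoid $\Omega_1$ with shortest semi-axis $1$ and a solvable hole such that a level set of the solution has $\s_k(\kappa)<0$ at some regular point.
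\end{theorem}

\begin{remark}
The Hausdorff distance in Theorem \ref{thm2} cannot be replaced by the $C^{2,\alpha}$ topology. By the implicit function theorem, the solutions for holes $C^{2,\alpha}$-close to a solvable concentric ball have uniformly convex level sets. We do not know whether Theorem \ref{thm2} holds for $k=1$, or whether Theorem \ref{thm3} holds for every $\Omega_1$ satisfying \eqref{H}.
\end{remark}

The examples in \cite{HNS,WX} shrink the hole to a point and use that a point is removable. This is false when $2k>n$, since the fundamental solution $|x|^{2-n/k}$ is then bounded near the origin. We instead cut $K$ with a circular cone and let the cone open up to a half-space. A flat face is incompatible with the equation, so solvability must be lost along the way. On the other hand, if the solutions were quasiconvex, a growth estimate at the vertex would spread along the generators of the cone, and solvability would persist. The hypothesis $k<n$ enters because a cone has $n-2\ge k-1$ positive principal curvatures.

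\section{Solvability of the Dirichlet problem}

In this section $2\le k\le n$. For a solvable hole $K$ we put $v_K=\tilde u+M$, so that $v_K=0$ on $K$ and $v_K=M$ on $\partial\Omega_1$. We write $d_K=\dist(\cdot,K)$, and $d_H$ for the Hausdorff distance. A \emph{convex body} is a compact convex set with nonempty interior.

\subsection{Subsolutions}
Let $\mathcal A=\{A\in\Gamma_k:\s_k(A)\ge1\}$. We use the following standard facts; see \cite{CNS}.
\begin{itemize}
\item The function $\s_k^{1/k}$ is concave and increasing on $\Gamma_k$. Hence $\mathcal A$ is convex and stable under adding nonnegative matrices.
\item The restriction of $A\in\Gamma_k$ to a hyperplane lies in $\Gamma_{k-1}$.
\item A nonnegative matrix of rank at least $k$ lies in $\Gamma_k$.
\item By Maclaurin's inequality, $\s_2\ge c_0^2$ on $\mathcal A$ for some $c_0=c_0(n,k)>0$.
\end{itemize}
A \emph{subsolution} is a smooth function with Hessian in $\mathcal A$. By the comparison principle, a subsolution minus a solution attains its maximum on the boundary. Existence comes from the following case of \cite[Theorem 1.1]{Guan}.

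\begin{theorem}[B. Guan]\label{guan}
Let $G\subset\R^n$ be a smooth bounded domain and $\underline v\in C^\infty(\ol G)$ a subsolution. There is a unique $v\in C^\infty(\ol G)$ with $D^2v\in\Gamma_k$, $\s_k(D^2v)=1$ in $G$, and $v=\underline v$ on $\partial G$.
\end{theorem}

As in \cite{MZ,WWW}, we glue subsolutions with a regularized maximum. Fix a smooth even convex function $\omega$ with $\omega(s)=|s|$ for $|s|\ge1$, and set
\[
m_\eta(f,g)=\tfrac12\big(f+g+\eta\,\omega((f-g)/\eta)\big).
\]
Then $\max(f,g)\le m_\eta\le\max(f,g)+\eta/2$, and $m_\eta=\max(f,g)$ where $|f-g|\ge\eta$. Moreover, with $\theta=\frac12(1+\omega')\in[0,1]$,
\begin{equation}\label{max}
Dm_\eta=\theta Df+(1-\theta)Dg,\qquad D^2m_\eta\ge\theta D^2f+(1-\theta)D^2g.
\end{equation}
So $m_\eta$ preserves both convex functions and subsolutions.

\subsection{Positivity and limits of solutions}

\begin{lemma}\label{pos}
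Let $K$ be solvable, with outer normal $\nu$. Then $\partial_\nu v_K>0$ on $\partial K$, and $\s_{k-1}(\kappa)>0$ on $\partial K$ and on $\partial\Omega_1$. If $v_K$ is quasiconvex, then $v_K>0$ outside $K$. If $v_K>0$ outside $K$, then $v_K\ge c\,d_K$ for some $c>0$.
\end{lemma}

\begin{proof}
On either boundary component, the restriction of $D^2v_K$ to the tangent space is $(\partial_\nu v_K)\II$, where $\II\ge0$ is the second fundamental form. This restriction lies in $\Gamma_{k-1}\subset\Gamma_1$, which gives the first assertion. If $v_K$ is quasiconvex and $v_K(P)\le0$ for some $P\notin K$, then $v_K\le0$ on the segment from $P$ to its nearest point in $K$. This contradicts $\partial_\nu v_K>0$. The last assertion follows by compactness.
\end{proof}

\begin{lemma}\label{lim}
Let solvable holes $K_j$ converge to a convex body $L\subset\Omega_1$, and assume $v_j:=v_{K_j}\ge0$. Then $v_j$ converges uniformly on $\ol\Omega_1$ to a continuous function $v\ge0$ that vanishes on $L$.
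\end{lemma}

\begin{proof}
Each $v_j$ is nonnegative, vanishes on $K_j$ and is subharmonic outside $K_j$. Hence it is subharmonic in $\Omega_1$, and $v_j\le M$. For large $j$ the sets $K_j$ contain a fixed ball. By convexity there are $r_0,\theta>0$ such that $B_{3r_0}(x)\subset\Omega_1$ and $|K_j\cap B_r(x)|\ge\theta|B_r|$ for $x\in K_j$ and $r\le r_0$. The mean value inequality on $B_{2r}(y)$, for $y\in B_r(x)$, gives
\[
\sup_{B_r(x)}v_j\le(1-2^{-n}\theta)\sup_{B_{3r}(x)}v_j.
\]
Iterating, we get $v_j\le Cd_{K_j}^\alpha$ with $C,\alpha>0$ independent of $j$. Thus
\[
|v_i-v_j|\le Cd_H(K_i,K_j)^\alpha
\]
on $K_i\cup K_j$, and by comparison on all of $\ol\Omega_1$.
\end{proof}

We call such a $v$ a \emph{limit solution} for $L$. It is subharmonic, and it is quasiconvex if all $v_j$ are. It can also be compared with subsolutions in any open set $G\Subset\Omega_1$ disjoint from $L$. To see this, compare with $v_j$ on $\{x\in G:\dist(x,\partial G)>s\}$, and let $j\to\infty$ and then $s\to0$. If $K$ is solvable and $v_K\ge0$, then $v_K$ is a limit solution for $K$.

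\subsection{Existence}
Linear growth of a limit solution makes the nearby holes solvable.

\begin{lemma}\label{open}
Let $v$ be a limit solution for $L$ with $v\ge c\,d_L$, where $c>0$, and let $\mu>0$. There is $\e>0$ with the following property. If $K$ is a hole with $d_H(K,L)<\e$, and at each point of $\partial K$ at least $k-1$ principal curvatures are $\ge\mu$, then $K$ is solvable.
\end{lemma}

\begin{proof}
Put $A=(8/(c\mu))^{k-1}$, and fix $\delta>0$ with $\mu\delta\le1$, $A\delta\le c/4$ and $3\delta<\dist(L,\partial\Omega_1)$. Let $d=d_K$ and $f=\frac c4d+Ad^2$. Outside $K$ the eigenvalues of $D^2f$ are
\[
2A\qquad\text{and}\qquad\Big(\frac c4+2Ad\Big)\frac{\kappa_i}{1+\kappa_id}\ge0.
\]
Hence, for $0<d\le\delta$, we have $\s_k(D^2f)\ge2A(c\mu/8)^{k-1}=2$ and $0<f\le c\delta/2$.

Let $a=c\delta/(8M)$ and $V=(1+a)v_j-aM$. This is a subsolution outside $K_j$, equal to $M$ on $\partial\Omega_1$. Choose $\e<\delta/8$ so small that $(1+a)v<aM$ on $\{d_L\le3\e\}$. For large $j$ we have $K_j\subset\{d<2\e\}$, and $V<0<f$ on $\{d=2\e\}$. On $\{d=\delta\}$ we have $d_L\ge7\delta/8$, so $(1+a)v-aM\ge3c\delta/4$. Thus $V>f$ there for large $j$.

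Fix such a $j$. For small $\eta$, the function equal to $f$ for $d\le2\e$, to $m_\eta(f,V)$ for $2\e\le d\le\delta$, and to $V$ for $d\ge\delta$ is a subsolution on the closed ring. Its boundary values are $0$ and $M$, so Theorem \ref{guan} applies.
\end{proof}

\begin{remark}\label{unif}
A solvable hole $K$ with $v_K>0$ outside $K$ is a limit of uniformly convex solvable holes. Indeed, by Lemma \ref{pos}, $k-1$ principal curvatures of $\partial K$ are bounded below by a positive constant. So Lemma \ref{open} applies to uniformly convex $C^2$ approximations of $K$.
\end{remark}

\begin{lemma}\label{exist}
Assume \eqref{H} and $0\in\Omega_1$. Let $d_1=\dist(\cdot,\partial\Omega_1)$ and $K^s=\{x\in\Omega_1:d_1\ge s\}$.
\begin{enumerate}
\item[(i)] Given $M>0$, the hole $K^s$ is solvable for all small $s$. For such $s$, every solvable hole $K\supset K^{2s}$ satisfies $x\cdot Dv_K>2v_K\ge0$ on the closed ring.
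\item[(ii)] Every uniformly convex hole is solvable for all large $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $d=d_{K^s}$, which equals $s-d_1$ in the ring. The function $f=\frac M2(d/s+d^2/s^2)$ is convex and has boundary values $0$ and $M$. For small $s$,
\[
\s_k(D^2f)\ge\frac M{s^2}\Big(\frac M{2s}\Big)^{k-1}\min_{\partial\Omega_1}\s_{k-1}(\kappa)\ge1.
\]
So $K^s$ is solvable.

Now let $K\supset K^{2s}$ be solvable and $v=v_K$. For small $s$, the function
\[
M\Big(1-\frac{d_1}{4s}-\frac{d_1^2}{8s^2}\Big)
\]
is nonnegative and superharmonic on $\{d_1\le2s\}$, so it lies above $v$. Hence $\partial_\nu v\ge M/(4s)$ on $\partial\Omega_1$. It follows that $Z=x\cdot Dv-2v$ is positive on $\partial\Omega_1$ when $s$ is small. By Lemma \ref{pos}, $Z>0$ on $\partial K$ as well. Since $\s_k^{ij}(D^2v)Z_{ij}=0$, the maximum principle gives $Z>0$. Thus $v/|x|^2$ increases along rays, and $v>0$ outside $K$.

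(ii) For large $A$, the function $f=A(d_K+d_K^2)$ is a subsolution on the ring. By \cite{CNS}, there is $\psi\in C^\infty(\ol\Omega_1)$ with $D^2\psi\in\Gamma_k$, $\s_k(D^2\psi)=1$ and $\psi=0$ on $\partial\Omega_1$. If $M>\max_{\ol\Omega_1}f$, choose $\Lambda\ge1$ with $M+\Lambda\psi<0$ on $K$. For small $\eta$, $m_\eta(f,M+\Lambda\psi)$ is a subsolution with boundary values $0$ and $M$.
\end{proof}

\section{Limit solutions near a face and near a vertex}

In this section $2\le k\le n-1$. We write $x=(x',t)\in\R^{n-1}\times\R$ and $\rho=|x'|$. For $\tau\ge0$ we set
\[
w=t+\tau\rho,\qquad\cC_\tau=\{w\le0\}.
\]

\begin{lemma}\label{flat}
If $L$ coincides with $\{t\le0\}$ near the origin, then $L$ has no limit solution.
\end{lemma}

\begin{proof}
Suppose $v=\lim v_j$ is one. Comparison with a harmonic function in a half-ball gives $r,C_0>0$ such that $0\le v\le C_0t$ for $\rho\le r$ and $0\le t\le r$.

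For $A\in\mathcal A$, let $a=\sum_{i<n}A_{ii}>0$ and $b=A_{nn}$. Then
\[
c_0^2\le\s_2(A)=\tfrac12\big((a+b)^2-|A|^2\big)\le a\big(b+\tfrac a2\big).
\]
By the arithmetic-geometric mean inequality, for $0<\lambda\le1$,
\[
b+\frac{2a}{\lambda^2}\ge\Big(b+\frac a2\Big)+\frac a{\lambda^2}\ge\frac{2c_0}\lambda.
\]
Apply this to $A=D^2v_j$ with $\lambda=Nt$, where $N\ge1/r$ is a constant, and let $j\to\infty$. In the sense of distributions on $\{\rho<r,\ 0<t<1/N\}$,
\[
v_{tt}+\frac2{N^2t^2}\Delta_{x'}v\ge\frac{2c_0}{Nt}.
\]
Fix a nonnegative $\zeta\in C_c^\infty(\{|x'|<r\})$ with integral $1$, and put $g(t)=\int\zeta(x')v(x',t)\,dx'$. If $N$ is large, then
\[
g''\ge\frac{2c_0}{Nt}-\frac{2C_0\|\Delta\zeta\|_{L^1}}{N^2t}\ge\frac{c_0}{Nt}.
\]
So $g-\frac{c_0}Nt\log t$ is convex on $[0,1/N]$ and vanishes at $0$. Therefore $g(t)\le\frac{c_0}Nt\log t+Ct$, which is negative for small $t$. This contradicts $v\ge0$.
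\end{proof}

The next lemma is the main use of quasiconvexity.

\begin{lemma}\label{cone}
Let $\tau>0$, and let $L\subset\cC_\tau$ coincide with $\cC_\tau$ near the origin. If $v$ is a quasiconvex limit solution for $L$, then $v\ge c\,w$ in $\Omega_1$ for some $c>0$.
\end{lemma}

\begin{proof}
Fix $r\in(0,1)$ such that $S=\{\rho\le2r,\ |w|\le r\}$ satisfies $S\subset\Omega_1$ and $S\cap\cC_\tau\subset L$.

\emph{Step 1.} We show that, for some $c_1>0$,
\begin{equation}\label{growth}
v\ge c_1w^{1+1/k}\quad\text{in }S\cap\{w>0\}.
\end{equation}
Let $P\in S$ with $\delta=w(P)>0$, and write $P'=|P'|e$ with $|e|=1$. The linear function $\ell(x)=t+\tau e\cdot x'$ satisfies $\ell\le w$ and $\ell(P)=\delta$. Also
\begin{equation}\label{wl}
w(y)\le\ell(y)+\frac\tau r|y'-re|^2\qquad\text{if }|y'-re|\le r/2.
\end{equation}
With $b=r/(4+4\tau)$, define
\[
q(x)=\frac{64}{\delta^2}\Big(\ell(x)-\frac\delta4\Big)^2+\frac{|2x'-P'-re|^2}{b\delta},\qquad E=\{q\le1\}.
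\]
On the ellipsoid $E$ we have $\delta/8\le\ell\le3\delta/8$, so $E$ is disjoint from $L$.

For $x\in E$, the point $y=2x-P$ satisfies $-3\delta/4\le\ell(y)\le-\delta/4$ and $|y'-re|^2\le b\delta\le r^2/4$. By \eqref{wl}, $y\in S\cap\cC_\tau\subset L$. Since $x$ is the midpoint of $P$ and $y$, we get $E\subset\Omega_1$ and, by quasiconvexity, $v\le v(P)$ on $E$.

Let $s>v(P)$. Then $v-sq$ is negative on $\partial E$ and nonnegative at the center of $E$. For large $j$, $E$ is disjoint from $K_j$ and $v_j-sq$ has an interior maximum in $E$. At that point $D^2v_j\le sD^2q$. One eigenvalue of $D^2q$ is $O(\delta^{-2})$ and the others are $O(\delta^{-1})$. Hence
\[
1\le s^k\s_k(D^2q)\le Cs^k\delta^{-k-1},
\]
which proves \eqref{growth}.

\emph{Step 2.} We obtain linear growth above one cross-section of the cone. On the closure of $G=\{1<\rho<3,\ 0<w<1\}$,
\[
D^2(w+w^2)=(1+2w)\frac\tau\rho\,\Pi+2Dw\otimes Dw,
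\]
where $\Pi$ is the projection onto the orthogonal complement of $e_n$ and $(x',0)$. This matrix is nonnegative of rank $n-1\ge k$, so it lies in $\Gamma_k$. By compactness there are $\beta\in(0,1)$ and $N>0$ such that
\[
\Psi=N\big(w+w^2-\beta(\rho-2)^2\big)
\]
is a subsolution on $\ol G$. Note that $\Psi\le2N$ on $\ol G$, and that $w>\beta/2$ at every point of $\partial G$ where $\Psi>0$.

For $R\le r/2$, the function $\Psi_R(x)=R^2\Psi(x/R)$ is a subsolution in $RG\subset S$. Since $k\ge2$, we can fix $R$ so small that $c_1(\beta R/2)^{1+1/k}\ge2NR^2$. Then \eqref{growth} and $v\ge0$ give $\Psi_R\le v$ on $\partial(RG)$, and hence in $RG$. In particular,
\begin{equation}\label{slice}
v\ge NRw\quad\text{on }\{\rho=2R,\ 0\le w\le R\}.
\end{equation}

\emph{Step 3.} Let $P\in\Omega_1$ with $w(P)>0$. It lies in a half-plane bounded by the $t$-axis, on which $\rho$ and $w$ are affine. If $\rho(P)\ge2R$, let $Q$ be the origin. Otherwise, let $Q$ be the point of this half-plane with $\rho=4R$ and $w=0$. In both cases $Q\in L$. There is a point $X=\lambda P+(1-\lambda)Q$ with $\rho(X)=2R$ and
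\[
1\ge\lambda\ge\lambda_0:=\min\{1/2,\ 2R/\operatorname{diam}\Omega_1\}.
\]
We have $w(X)=\lambda w(P)$ and $v(X)\le v(P)$. The point of $\partial\cC_\tau$ vertically below $X$ belongs to $L$, so $v\le v(X)$ on the segment joining it to $X$. By \eqref{slice},
\[
v(P)\ge NR\min\{\lambda_0w(P),R\}.
\]
Since $w$ is bounded in $\Omega_1$, the lemma follows.
\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{thm2}}
(i) Let $\mathcal N$ be the family of uniformly convex holes $K'$ with $K\setminus B_\e(p)\subset K'\subset K$. Suppose, for a contradiction, that every solvable member of $\mathcal N$ has a quasiconvex solution. By Lemma \ref{pos} these solutions are nonnegative, and $v_K\ge c\,d_K$.

\emph{Step 1. Cutting with cones.} For small $h>0$, choose coordinates in which $p=(0,h)$ and the outer normal at $p$ is $e_n$. Then the origin is interior to $K$, and $K\subset\{t\le h-a\rho^2\}$ for some $a=a(K)>0$. Define
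\[
L_\tau=K\cap\cC_\tau,\qquad0\le\tau\le\sqrt h.
\]
In Steps 1 and 2, constants are independent of $h$, $\tau$ and $\eta$.

Fix a closed ball $\ol B_r(z)$ in the interior of $K$. For small $h$ it lies in every $L_\tau$. If $x\in\Omega_1$ and $s=\max\{d_K(x),w(x)\}>0$, then $x$ is within distance $s$ of both $K$ and $\cC_\tau$. By convexity, $(rx+sz)/(r+s)$ belongs to both. Hence
\begin{equation}\label{error}
d_{L_\tau}\le C\max\{d_K,w\}\quad\text{in }\Omega_1.
\end{equation}
In particular $L_\tau$ depends continuously on $\tau$.

If $x\in K$ and $w(x)\ge-3h$, then $a\rho^2\le h-t\le4h+\sqrt h\,\rho$. Therefore
\begin{equation}\label{cap}
K\cap\{w\ge-3h\}\subset B_{C\sqrt h}(p).
\end{equation}

\emph{Step 2. Smoothing.} Let $\phi=\gamma^2-1$, where $\gamma$ is the Minkowski gauge of $K$ about $z$. Then $\phi$ is convex and $K=\{\phi\le0\}$. On $K\setminus\{z\}$, $\phi$ is smooth, $|D\phi|\le C$, and $D^2\phi\ge\mu_0I$ with $\mu_0>0$. For $0<\tau\le\sqrt h$ and $0<\eta\le h$, put
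\[
w_\eta=t+\tau\sqrt{\rho^2+\eta^2},\qquad\Phi=m_\eta(\phi,w_\eta),\qquad K_{\tau,\eta}=\{\Phi\le0\}.
\]
Since $\Phi$ is convex and $\Phi(z)<0$, the set $K_{\tau,\eta}$ is a hole. The properties of $m_\eta$ give
\[
K\cap\{w\le-3\eta\}\subset K_{\tau,\eta}\subset L_\tau.
\]
Thus $K_{\tau,\eta}\to L_\tau$ as $\eta\to0$, uniformly in $\tau$. By \eqref{cap}, $K_{\tau,\eta}\supset K\setminus B_\e(p)$ for small $h$, and $d_H(K_{\tau,\eta},K)\to0$ as $h\to0$.

Let $x\in\partial K_{\tau,\eta}$, and let $\theta$ be as in \eqref{max}. If $\theta>0$, then $D^2\Phi>0$. If $\theta=0$, then $e_n$ is not tangent, while $D^2w_\eta\ge0$ has kernel $\R e_n$. So $K_{\tau,\eta}$ is uniformly convex, and $K_{\tau,\eta}\in\mathcal N$. We claim that, for some $\mu_1>0$,
\begin{equation}\label{curv}
\text{at least $n-2$ principal curvatures of $\partial K_{\tau,\eta}$ are $\ge\mu_1\tau/\sqrt h$.}
\end{equation}
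Every two-dimensional subspace of the tangent space at $x$ contains a unit vector $\xi=(\xi',\xi_n)$ with $\xi'\cdot x'=0$. Tangency then reads $\theta D\phi\cdot\xi+(1-\theta)\xi_n=0$. So $(1-\theta)\xi_n^2\le C\theta$, and
\[
1\le(1+C)\theta+(1-\theta)|\xi'|^2.
\]
If $\theta<1$, then $\phi<w_\eta+\eta$. Together with $\Phi(x)=0$ this gives $w(x)\ge-3\eta$, so $\sqrt{\rho^2+\eta^2}\le C\sqrt h$ by \eqref{cap}. In all cases, therefore,
\[
D^2\Phi(\xi,\xi)\ge\theta\mu_0+(1-\theta)\frac{\tau|\xi'|^2}{C\sqrt h}\ge\frac\tau{C'\sqrt h}.
\]
Since $|D\Phi|\le C$, the min-max principle yields \eqref{curv}.

\emph{Step 3. Opening the cone.} Recall that $n-2\ge k-1$. By \eqref{curv} and Lemma \ref{open}, applied with $L=K$ and $\mu=\mu_1$, we can fix $h$ so small that $K_{\sqrt h,\eta}$ is solvable for all $\eta\le h$. Let
\[
T=\{\tau\in[0,\sqrt h]:\ L_\tau\text{ is a limit of solvable members of }\mathcal N\}.
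\]
This set is closed and contains $\sqrt h$. For $\tau\in T$, Lemma \ref{lim} provides a quasiconvex limit solution for $L_\tau$. By Lemma \ref{flat}, $0\notin T$. Hence $\tau_*=\min T$ is positive.

Let $v=\lim v_{K_j}$ be the limit solution for $L_{\tau_*}$, with $K_j\in\mathcal N$. Since $K_j\subset K$ and $v_{K_j}\ge0$, comparison in $\Omega_1\setminus K$ gives $v\ge v_K\ge c\,d_K$. Lemma \ref{cone} gives $v\ge c\,w$. By \eqref{error},
\[
v\ge c'd_{L_{\tau_*}}\quad\text{for some }c'>0.
\]
Now apply Lemma \ref{open} with $L=L_{\tau_*}$ and $\mu=\mu_1\tau_*/(2\sqrt h)$. It shows that $K_{\tau,\eta}$ is solvable whenever $\tau$ is close to $\tau_*$ and $\eta$ is small. So $T$ contains numbers smaller than $\tau_*$. This contradiction proves (i).

\smallskip
(ii) A hole with quasiconvex solution is a limit of uniformly convex solvable holes, by Lemma \ref{pos} and Remark \ref{unif}. Density therefore follows from (i).

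For openness, let holes $K_j$ with quasiconvex solutions converge to a solvable hole $K$. By Lemma \ref{lim} and the continuity of $v_K$, we have $\sup_{K\cup K_j}|v_{K_j}-v_K|\to0$. By comparison, $v_{K_j}\to v_K$ uniformly on $\ol\Omega_1$. Hence $v_K$ is quasiconvex. \qed

\subsection{Proof of Theorem \ref{thm1}}
Let $k\ge2$, and take $x_0$ as the origin. For small $s$, Lemma \ref{exist}(i) shows that $K^s$ is solvable with $v_{K^s}>0$ outside $K^s$. By Remark \ref{unif} and Theorem \ref{thm2}(i), there are uniformly convex solvable holes arbitrarily close to $K^s$ whose solutions are not quasiconvex. Those close enough contain $K^{2s}$, so Lemma \ref{exist}(i) gives the remaining assertions.

For $k=1$ every hole is solvable, and we follow the argument of \cite{HNS}. Let $\Delta\psi=1$ in $\Omega_1$ with $\psi=0$ on $\partial\Omega_1$, and let $y$ be a minimum point of $\psi$. Choose $x_1\in\Omega_1$ near $\partial\Omega_1$ and a number $\lambda$ with
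\[
\max\{-M,\psi(y)\}<\lambda<\psi(x_1).
\]
Let $u_\e$ be the solution for the hole $\ol B_\e(x_1)$. The harmonic functions $u_\e-\psi$ are uniformly bounded and vanish on $\partial\Omega_1$. Comparison with the fundamental solution shows that $u_\e\to\psi$ away from $x_1$. Pick $z\ne x_1$ on the segment $[x_1,y]$ with $\psi(z)>\lambda$. For small $\e$, the set $\{\tilde u_\e\le\lambda\}$ contains $x_1$ and $y$ but not $z$. \qed

\subsection{Proof of Theorem \ref{thm3}}
We use the fact that an element of $\Gamma_{k-1}$ with $\s_k\ge0$ lies in $\ol\Gamma_k$.

Apply Theorem \ref{thm1} to the unit ball of $\R^{k+1}$, and let $V(y)=v_K(y)$ be the resulting function. Its level sets in the ring are smooth spheres up to diffeomorphism, and one of them does not bound a convex set. That level set has a negative principal curvature at some point $y_0$. Its $k$ curvatures at $y_0$ lie in $\Gamma_{k-1}$ but not in $\ol\Gamma_k=[0,\infty)^k$. So $\s_k(\kappa)<0$ there, which settles the case $n=k+1$.

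For $n>k+1$, write $x=(y,z)$ and regard $V$ as a solution on a cylinder in $\R^n$. Its level set has $\s_k(\kappa)<0$ at $x_0=(y_0,0)$. We approximate $V$ by solutions in bounded rings.

For small $\delta>0$, the set $\{y:V\le\delta\}$ is uniformly convex. Choose a smooth convex function $\chi$ with $\chi(\delta)=0$, $1\le\chi'\le1+\delta/(2M)$, and $\chi''(\delta)$ large. Then $U=\chi(V)$ is a subsolution where $V>0$, and $U\le\chi(M)<M$. Moreover $D_y^2U>0$ on $\{|U|\le\theta\}$ for some small $\theta\in(0,\delta)$, so $\max(U,-\theta)$ is convex on the convex set $\{U\le\theta\}$. Let
\[
W=M+\Lambda(|y|^2+\e^2|z|^2-1),\qquad\Omega_1=\{W<M\}.
\]
Here $\Lambda\ge1$ is fixed so that $W<-1$ on $\{V\le\delta,\ |z|^2\le1/\e\}$ for all small $\delta,\e$. The function $W$ is a convex subsolution.

For $\eta$ small compared with $\theta$ and $M-\chi(M)$, put $\Phi=m_\eta(U,W)$. The set $K'=\{\Phi\le0\}$ is unchanged if $U$ is replaced by $\max(U,-\theta)$, so it is a smooth convex hole. On $\{\Phi\ge0\}$ the function $\Phi$ is a smooth subsolution, and it equals $W$ near $\partial\Omega_1$. Hence $K'$ is solvable, and $v=v_{K'}$ satisfies $v\ge\Phi\ge V-\delta$ where $V>\delta$. For $|z|^2\le1/\e$, the hole $K'$ coincides with $\{V\le\delta\}$.

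For an upper bound, let $\mathcal L=\s_k^{ij}(D^2V)\partial_{ij}$. This operator is uniformly elliptic, with constants independent of $\delta$ and $\e$. By concavity, $\mathcal L(v-V)\ge0$ in $G=\Omega_1\cap\{V>\delta,\ |z|^2<1/\e\}$. On $\partial G$ we have $v-V\le0$ where $V=\delta$, $v-V\le C\e$ on $\partial\Omega_1$, and $v-V\le M$ where $|z|^2=1/\e$. For a large constant $C_1$, $\mathcal L(|z|^2-C_1|y|^2)\le0$. The maximum principle gives
\[
-\delta\le v-V\le C\e+M\e\big(|z|^2+C_1(1-|y|^2)\big)\quad\text{in }G.
\]
So $v\to V$ uniformly near $x_0$ as $\delta,\e\to0$.

Let $\varphi=V+|x-x_0|^4$. Then $v-\varphi$ has a local maximum at points $x_*\to x_0$. At $x_*$ we have $Dv=D\varphi\ne0$, and the second fundamental forms of the level sets satisfy $\II_v\le\II_\varphi$ and $\II_v\in\Gamma_{k-1}$. If $\s_k(\II_v)\ge0$, then $\II_v$, and hence $\II_\varphi$, lies in $\ol\Gamma_k$. But $\s_k(\II_\varphi)<0$ near $x_0$. Therefore $\s_k(\II_v)<0$ at $x_*$ when $\delta$ and $\e$ are small. \qed

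\end{document}
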